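\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\hl}{\widehat\ell}
\newcommand{\hT}{\widehat{\mathcal T}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Ra}{\mathrm{R}}
\newcommand{\WP}{\mathrm{WP}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\str}{str}

\title{The length spectrum of super hyperbolic surfaces\\ of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the large-genus law of the length spectrum of a super
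hyperbolic surface with respect to the super Weil-Petersson Berezinian.
The generating functional of the super lengths of all primitive closed
geodesics converges to that of a Poisson process. The intensity is
\((\cosh(t/2)-1)\,dt/t\) on Neveu--Schwarz geodesics and zero on Ramond
geodesics. This is the super analogue of the Mirzakhani--Petri theorem,
and it gives the asymptotic volume of the thick part of supermoduli
space. We also prove an averaged prime geodesic theorem for lengths up
to \((2-\eta)\log g\), with exponential growth rate \(1/2\) in place of
\(1\). The main step is a bound for Berezin integrals over arbitrarily
large subsurfaces.
\end{abstract}

\tableofcontents

\section{Introduction}

In JT supergravity one integrates over the moduli space of flat
\(\mathrm{OSp}(1|2)\) connections on a surface, that is, over super
hyperbolic structures. Stanford and Witten \cite{SW} found a recursion
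for the total masses of these spaces. In Norbury's formulation
\cite{N1,N2}, the masses are the polynomials
\begin{equation}\label{eq:VTheta}
 V^\Theta_{g,n}(x)=\int_{\overline{\mathcal M}_{g,n}}\Theta_{g,n}
 \exp\Bigl(2\pi^2\kappa_1+\frac12\sum_{i=1}^nx_i^2\psi_i\Bigr)
\end{equation}
in the boundary lengths \(x=(x_1,\ldots,x_n)\). Their large-genus
behaviour is now known. For ordinary surfaces, the main use of such
asymptotics has been to describe the geometry of a typical surface.
In this paper we take that step for super surfaces and determine
their length spectrum.

Let \(S\) be a closed oriented surface of genus \(g\geq2\). Its super
Teichm\"uller space \(\hT(S)\) consists of the conjugacy classes of
representations \(\rho:\pi_1S\to\mathrm{OSp}(1|2)\) whose body
\(\rho_0:\pi_1S\to\mathrm{SL}_2(\R)\) lifts the holonomy of a hyperbolic
structure. It has dimension \(6g-6\,|\,4g-4\), and one component for
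each of the \(2^{2g}\) lifts, or spin structures. Goldman's symplectic
form defines a Berezinian \(d\mu\) on it.

Throughout, closed geodesics are primitive and unoriented. The
\emph{super length} \(\hl_\gamma\) of a closed geodesic is the even
function defined by
\begin{equation}\label{eq:length}
 \str\rho(\gamma)+1=\pm2\cosh(\hl_\gamma/2).
\end{equation}
Its body is the hyperbolic length \(\ell_\gamma\). We say that
\(\gamma\) has Neveu--Schwarz type (NS) if the sign is negative and
Ramond type (R) if it is positive. For a pair of functions
\(f=(f^{\NS},f^{\Ra})\), write \(f(\gamma)\) for
\(f^{\NS}(\hl_\gamma)\) or \(f^{\Ra}(\hl_\gamma)\), according to the
type of \(\gamma\).

A Berezin integral over a noncompact space requires a cutoff. We use
the one supplied by the super lengths themselves. Fix a smooth function
\(\xi:[0,\infty)\to[0,1]\) equal to zero on \([0,1]\) and to one on
\([3/2,\infty)\), and put
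\begin{equation}\label{eq:average}
 \Xi_\epsilon=\prod_\gamma\xi(\hl_\gamma/\epsilon),\qquad
 \int F\,d\mu=\lim_{\epsilon\to0}
 \int_{\hT(S)/\Mod(S)}F\,\Xi_\epsilon\,d\mu,\qquad
 \langle F\rangle_g=\frac{\int F\,d\mu}{\int1\,d\mu}.
\end{equation}
We shall see that the limits exist, independently of \(\xi\), for all
the functions considered below. With the normalization of
Section~\ref{sec:volumes}, the denominator is
\(V^\Theta_g=V^\Theta_{g,0}\).

The study of ordinary Weil-Petersson random surfaces rests on
Mirzakhani's integration formula \cite{M1} and on the volume estimates
of Mirzakhani and Mirzakhani--Zograf \cite{M3,MZ}. From these,
Mirzakhani and Petri \cite{MP} deduced that the length spectrum
converges to a Poisson process with intensity \((\cosh t-1)\,dt/t\).
Geodesics of length comparable to \(\log g\) were treated by Wu--Xue
\cite{WX1,WX2} and Anantharaman--Monk \cite{AM}. Their number grows at
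the exponential rate \(1\), as on every fixed hyperbolic surface.

On the super side, Huang--Penner--Zeitlin \cite{HPZ} studied the simple
length spectrum of a fixed once-punctured super torus. Formulae for the
volumes in large genus were conjectured by
Griguolo--Papalini--Russo--Seminara \cite{GPRS}. Huang \cite{H}
obtained them up to a universal constant, and Huang--Liu--Xu completed
the proof. We write \(V^\Theta_{g,n}=V^\Theta_{g,n}(0)\) and
\(|x|=\sum_ix_i\).

\begin{theorem}[\cite{H,HLX}]\label{thm:HLX}
For fixed \(n\geq0\),
\[
 V^\Theta_{g,n}=\frac{(2g-3+n)!\,\pi^{2g+n-9/2}}{2^n\sqrt g}
 \bigl(1+O_n(g^{-1})\bigr).
\]
For all \(g,n\geq1\) and all \(x\in[0,\infty)^n\),
\[
 1-\frac{C_n|x|^2}g\leq
 \frac{V^\Theta_{g,n}(x)}{V^\Theta_{g,n}}
 \prod_{i=1}^n\frac{x_i/4}{\sinh(x_i/4)}\leq1.
\]
\end{theorem}

The odd integration in \eqref{eq:average} can differentiate a test
function \(2g-2\) times, so we impose a growth condition on
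derivatives. Let \(\mathcal D\) be the class of compactly supported
smooth functions \(f:\R\to\mathbb C\) such that, for some \(A\geq1\),
\begin{equation}\label{eq:class}
 \sup|f^{(j)}|\leq A^{j+1}j!\,\log^{2j}(j+2)\qquad(j\geq0).
\end{equation}
By the Denjoy--Carleman theorem, \(\mathcal D\) contains nonnegative
bump functions with arbitrarily small support. By convolution, it
contains arbitrarily sharp smoothings of the indicator function of any
bounded interval. Put
\[
 d\lambda(t)=\frac{\cosh(t/2)-1}t\,dt\qquad(t>0).
\]

Our main result identifies the limit of the full generating functional.

\begin{theorem}[Poisson law]\label{thm:poisson}
For all \(f^{\NS},f^{\Ra}\in\mathcal D\),
\[
 \lim_{g\to\infty}
 \Bigl\langle\prod_\gamma\bigl(1+f(\gamma)\bigr)\Bigr\rangle_g
 =\exp\Bigl(\int_0^\infty f^{\NS}\,d\lambda\Bigr),
\]
where the product runs over all closed geodesics, simple or not.
\end{theorem}

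Thus the NS lengths behave like the points of the Mirzakhani--Petri
process multiplied by two, and the Ramond geodesics do not contribute.
The theorem determines all moments, and also the volume of the thick
part when the condition on the systole is smoothed.

\begin{corollary}\label{cor:main}
(1) For pairs \(f_1,\ldots,f_k\) of functions in \(\mathcal D\),
\[
 \lim_{g\to\infty}\Bigl\langle
 \sum_{\gamma_1,\ldots,\gamma_k\ \mathrm{distinct}}
 \ \prod_{j=1}^kf_j(\gamma_j)\Bigr\rangle_g
 =\prod_{j=1}^k\int_0^\infty f_j^{\NS}\,d\lambda.
\]
(2) If \(u\) vanishes near zero and \(1-u\in\mathcal D\), then
\[
 \int\prod_\gamma u(\hl_\gamma)\,d\mu\sim
 \frac{(2g-3)!\,\pi^{2g-9/2}}{\sqrt g}
 \exp\Bigl(-\int_0^\infty(1-u)\,d\lambda\Bigr).
\]
The integrand in (2) has compact support in moduli space.
\end{corollary}

Our second result allows the length to grow with the genus.

\begin{theorem}[Averaged prime geodesic theorem]\label{thm:pgt}
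Let \(\phi\in\mathcal D\) be supported in \([-1,1]\), and let
\(0<\eta<1\). There is \(K\) such that, as \(g\to\infty\), uniformly for
\(2\leq L\leq(2-\eta)\log g\),
\[
\begin{aligned}
 \Bigl\langle\sum_{\gamma\ \NS}\phi(\hl_\gamma-L)\Bigr\rangle_g
 &=\int_0^\infty\phi(t-L)\,d\lambda(t)+O_{\phi,\eta}(L^Ke^L/g),\\
 \Bigl\langle\sum_{\gamma\ \Ra}\phi(\hl_\gamma-L)\Bigr\rangle_g
 &=O_{\phi,\eta}(L^Ke^L/g).
\end{aligned}
\]
\end{theorem}

For a nonzero \(\phi\geq0\), the main term has order \(e^{L/2}/L\), and
the error is smaller by a power of \(g\). Integration over the odd
moduli therefore halves the exponential growth rate in this range.

We stress that \(\langle\cdot\rangle_g\) is a Berezin average. We do
not assert that it is positive at finite genus. That its limit is a
probability law is part of Theorem~\ref{thm:poisson}. Moreover, super
lengths are not functions on the ordinary moduli space. Our results
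are not statements about ordinary lengths under the Euler-form measure
of \cite{N2,N3}.

The proof has three parts. Sections~\ref{sec:coordinates},
\ref{sec:volumes} and \ref{sec:integration} establish an integration
formula for Berezin integrals. The gluing of NS boundaries, the role of
the Euler class, and the vanishing for Ramond boundaries go back to the
physical arguments of \cite[Section~5 and Appendix~A]{SW}. We prove the
versions needed for the cutoff \eqref{eq:average}. Together with
Theorem~\ref{thm:HLX}, they account for disjoint simple geodesics.

The main difficulty lies with geodesics that intersect. Their
contribution cannot be discarded by bounding the probability that they
occur, and they may fill the whole surface. In Section~\ref{sec:bounds}
we show that odd integration over a subsurface made of \(m\) pairs of
pants costs at most \((C\log(m+2))^{4m}\). Finally, a subsurface filled
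by short geodesics contains linearly many disjoint short simple
geodesics, which gains a factor \(m^{-cm}\). This proves
Theorem~\ref{thm:poisson} in Section~\ref{sec:poisson}.
Theorem~\ref{thm:pgt} is proved in Section~\ref{sec:long}.

All integrals over moduli spaces are orbifold integrals. For a surface
of type \((h,n)\) we put \(m=2h-2+n\), and for \(S\) we put
\(\chi=2g-2\). Constants \(c,C>0\) may change from line to line. They
do not depend on the topology unless this is indicated.

\section{Super Fenchel--Nielsen coordinates}
\label{sec:coordinates}

Let \(\Lambda=\Lambda_0\oplus\Lambda_1\) be a finitely generated real
Grassmann algebra. For \(\zeta\in\Lambda_1^2\), put
\[
 Q(\zeta)=\begin{pmatrix}0&0&\zeta_1\\0&0&\zeta_2\\
 -\zeta_2&\zeta_1&0\end{pmatrix},\qquad
 a(s)=\operatorname{diag}(e^{s/2},e^{-s/2},1).
\]
The group of \(\Lambda\)-points of \(\mathrm{OSp}(1|2)\) is generated by
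\(\mathrm{SL}_2(\Lambda_0)\), in the upper left block, and the matrices
\(\exp Q(\zeta)\). The supertrace is \(\str M=M_{11}+M_{22}-M_{33}\).
Conjugation by \(M\in\mathrm{SL}_2\) sends \(Q(\zeta)\) to
\(Q(M\zeta)\). For an odd element \(\theta\) and \(v,v'\in\R^2\),
\begin{equation}\label{eq:additive}
 (1+Q(\theta v))(1+Q(\theta v'))=1+Q(\theta(v+v')).
\end{equation}

Let \(Z\) be a compact surface of type \((h,n)\) with \(m>0\). For
\(x\in(0,\infty)^n\), let \(\hT(Z;x)\) be its super Teichm\"uller space
with boundary super lengths \(x\), and let \(\hT_\sigma(Z;x)\) be the
component of a lift \(\sigma\). The odd tangent bundle is
\[
 E=H^1(Z;\R^2),\qquad\operatorname{rank}E=2m,
\]
with coefficients twisted by \(\rho_0\). Conjugation by
\(-1\in\mathrm{SL}_2\) changes the sign of all odd coordinates. It
fixes even functions and Berezinians, and we do not divide by it.

We use the following form of Goldman's theorems \cite{G1,G2}. The
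Poisson bracket is the intersection pairing on first homology with
Lie algebra coefficients, contracted with a multiple of \(\str(XY)\).
Hence restriction to a subsurface is a Poisson map, and functions
coming from disjoint subsurfaces commute. The spaces \(\hT(Z;x)\) are
symplectic, and the Hamiltonian flow of \(\hl_c\), for a simple curve
\(c\), is the twist by \(a(s)\) along \(c\). These assertions follow
from those for Lie groups, since the \(\Lambda\)-points form an
ordinary Lie group. If \(\Lambda\) has an even number of generators,
the top coefficient of \(\str(XY)\) is a nondegenerate invariant form
on its Lie algebra. We scale the symplectic form \(\widehat\omega\) so
that its body is \(\omega=\sum d\ell\wedge d\tau\).

We now construct coordinates with one odd variable for each ideal
triangle, as was done for punctured surfaces in \cite{Bo,PZ,MOZ}.
Choose a pants decomposition \(P\) and a lifted hyperbolic structure
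\(\rho_0\) with Fenchel--Nielsen coordinates
\((\ell_c,\tau_c)_{c\in P}\). Cut each pair of pants into two ideal
triangles whose three vertices spiral to the three boundary curves in
the direction of the boundary orientation. This gives a lamination
with \(2m\) complementary triangles \(t\). Attach an odd variable
\(\theta_t\) to each.

The vertices of a lift of \(t\) to \(\mathbb H^2\) are three lines in
\(\R^2\). They are spanned by vectors with
\[
 v_1+v_2+v_3=0,\qquad|\det(v_1,v_2)|=1,
\]
unique up to a common sign. Choose the sign for one lift and transport
the vectors to the other lifts by \(\rho_0\). A path crossing a lifted
triangle from one side to another cuts off a vertex. Assign to the
crossing the vector of this vertex if it lies on the left, and its
negative otherwise. For points \(p,q\) of the lifted lamination, put
\begin{equation}\label{eq:holonomy}
 U(p,q)=\prod_i\bigl(1+Q(\theta_{t_i}v_i)\bigr),\qquad
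 \rho(\gamma)=U(p,\gamma p)\rho_0(\gamma).
\end{equation}
The product runs, in order, over the crossings of the geodesic segment
from \(p\) to \(q\). Crossings accumulate only at a cuff or boundary
curve \(c\), where the vectors form geometric progressions of ratio
\(\pm e^{-\ell_c/2}\). The product therefore converges and is smooth in
\((\ell,\tau)\). Equation~\eqref{eq:additive} and \(v_1+v_2+v_3=0\) give
\(U(p,q)U(q,q')=U(p,q')\). Consequently \(\rho\) is a representation,
and its conjugacy class does not depend on \(p\).

\begin{lemma}[The Berezinian in coordinates]\label{lem:FN}
The variables \((\ell_c,\tau_c\,|\,\theta_t)\) are global coordinates on
\(\hT_\sigma(Z;x)\). For \(c\in P\), one has \(\hl_c=\ell_c\), and the
twist field is \(\partial/\partial\tau_c\). The Liouville Berezinian is
\[
 \pm c_0^m\prod_{c\in P}d\ell_c\,d\tau_c\prod_td\theta_t,
\]
with an absolute constant \(c_0\neq0\).
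\end{lemma}

\begin{proof}
Taking \(p\) on the axis of \(c\) gives \(\rho(c)=\rho_0(c)\). A change
of \(\tau_c\) translates everything beyond a lift of \(c\) along that
lift. In \eqref{eq:holonomy}, this inserts the corresponding conjugate
of \(a(s)\) at each crossing with \(c\), which is the twist flow.

The derivative of \eqref{eq:holonomy} in \(\theta_t\) is Poincar\'e dual
to the tripod formed by the three rays from the centre of \(t\) to its
vertices, with coefficients \(v_1,v_2,v_3\). The norm of \(v_j\) decays
exponentially along its ray. We may cut the rays at depth \(u\) and
close the tripod by a chain of bounded length with exponentially small
coefficients, because \(H_0(Z;\R^2)=0\). Letting \(u\to\infty\) shows
that intersection numbers can be read from the tripods themselves.

Tripods of distinct triangles are disjoint. If the centre of a tripod
is moved into one of its three sectors, the new tripod meets the old
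one exactly once, on rays with different endpoints. The
self-intersection number is therefore \(\pm\det(v_1,v_2)\), with the
same value for every triangle. Hence the \(2m\) classes form an
orthonormal basis of \(E\), up to an absolute factor in the form.
(A related formula for fatgraphs is given in \cite{KN}.) Our
parametrization is the identity on the body and an isomorphism on odd
tangent spaces, so it is a chart.

In the order \((\ell,\tau,\theta)\), the Poisson matrix is, up to sign,
\[
 \begin{pmatrix}0&1&0\\-1&*&*\\0&*&B\end{pmatrix}.
\]
Row and column operations remove the stars without changing \(B\).
Restriction to a pair of pants retains exactly its three lengths and
its two odd variables \(\theta_1,\theta_2\). Thus \(B\) is block
diagonal, and each block is an absolute multiple of
\(\delta_{ij}+b_{ij}\theta_1\theta_2\), where \(b_{ij}=b_{ji}\) depends
on the three lengths. The Jacobi identity for
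\((\theta_i,\theta_i,\theta_i)\) gives \(b_{ii}=0\). For
\((\theta_1,\theta_1,\theta_2)\) it then gives \(b_{12}=0\). Hence \(B\)
is a constant scalar matrix, which proves the formula.
\end{proof}

\section{Volumes with a length cutoff}
\label{sec:volumes}

Fix the boundary types of \(Z\) and a number \(X>0\). Let
\(\widetilde{\mathcal M}\) be the moduli space of lifted hyperbolic
structures with boundary lengths \(x\in[0,X]^n\), enlarged by allowing
interior curves of length zero while remembering their twist angles.
It is a compact orbifold with corners, fibred over \([0,X]^n\).
Collapsing the twist circles of the curves of length zero turns each
fibre into a copy of the moduli space of stable spin curves.

A hyperbolic element does not have the eigenvalue one. Hence
\(H^1(Z;\R^2)=H^1(Z\setminus c;\R^2)\) whenever \(\ell_c>0\). The
right-hand side does not depend on \(\tau_c\), and it still has
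dimension \(2m\) when \(\ell_c=0\). In this way \(E\) extends smoothly
over \(\widetilde{\mathcal M}\) and descends to an orbifold bundle
\(\overline E\) on the collapsed space.

Suppose that all boundary types are NS. Norbury's definition \cite{N1}
is \(\Theta_{h,n}=2^{h-1+n}p_*c_m(\mathcal F)\). Here \(\mathcal F\) is
the complex bundle of rank \(m\) of \(3/2\)-differentials on stable spin
curves, and the forgetful map \(p\) counts each of the \(2^{2h}\) lifts
with weight \(1/2\).

\begin{lemma}[Periods on stable curves]\label{lem:periods}
If all boundary types are NS, then \(\overline E\cong\mathcal F\) as real
orbifold bundles over the fibre \(x=0\). If some boundary type is R,
then \(\overline E\) has a quotient of real rank one over this fibre.
\end{lemma}

\begin{proof}
Uniformize the complement of the nodes and marked points. An element
of \(\mathcal F\) becomes, on each component, an automorphic form
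\(q(z)\,dz^{3/2}\) of weight three. It is cuspidal at NS points. At a
Ramond node it may have constant terms. The local coordinates \(w,w'\)
of the two branches satisfy \(dw/w=-dw'/w'\), so these constant terms
are \(b\) and \(\pm ib\) for some \(b\in\mathbb C\).

Send \(q\) to the class of \(\operatorname{Re}\bigl(q(z)(z,1)^Tdz\bigr)\).
This map is continuous in families, because hyperbolic metrics converge
on compact sets away from the nodes. On the two circles around a Ramond
node, the class restricts to \(\operatorname{Re}b\) and
\(\mp\operatorname{Im}b\). An element of the kernel is therefore a cusp
form on every component. It vanishes by the Eichler--Shimura theorem
\cite[Theorem~8.4]{Sh}. Both bundles have real rank \(2m\), so the map
is an isomorphism. (For smooth curves, see \cite{N2,KN}.)

At a Ramond cusp the holonomy is unipotent, and the first cohomology of
the surrounding circle is a line. Restriction to this line is onto,
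since the next term in the exact sequence of the pair is dual to a
space of invariant vectors, which is zero.
\end{proof}

For NS boundary types, we orient \(E\) by the complex structure of
\(\mathcal F\). This orientation is multiplicative under cutting along
NS curves, since \(\mathcal F\) splits at NS nodes. We put
\begin{equation}\label{eq:normalization}
 d\mu=2^{h-2+n}c_1^m\times(\text{Liouville Berezinian}),
\end{equation}
with an absolute constant \(c_1\neq0\) fixed in the next proof. If a
boundary type is R, orient each component arbitrarily. In
\(\Xi_\epsilon\), only interior curves are counted.

\begin{proposition}[Cutoff volumes]\label{prop:volumes}
If all boundary types are NS, then
\[
 \lim_{\epsilon\to0}\int_{\hT(Z;x)/\Mod(Z)}\Xi_\epsilon\,d\mu
 =V^\Theta_{h,n}(x).
\]
If some boundary type is R, the limit over \(\hT_\sigma(Z;x)/H\) is
zero, for every subgroup \(H\) of finite index fixing \(\sigma\) and the
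orientation. Both limits are uniform for \(x\in(0,X]^n\).
\end{proposition}

\begin{proof}
Call a form \emph{basic} if, for every interior simple curve \(c\), it
is invariant under the twist field of \(c\) and annihilated by it on
the set \(\{\ell_c<1\}\). Call a metric connection on \(E\) basic if,
on each such set, the metric and the connection are pulled back from
the space of twist orbits. Assume \(\epsilon\leq1/2\).

\smallskip\noindent\emph{Step 1: a splitting adapted to short curves.}
By Bers' theorem, the curves of length at most \(3/2\) always belong to
a pants decomposition whose lengths are at most some \(B=B(Z,X)\).
Choose a compactly supported smooth \(\beta\geq0\) equal to one on
\([0,B]\), and define a locally finite partition of unity by
\[
 \varphi_P\ \text{proportional to}\
 \prod_{c\in P}\beta(\hl_c)\prod_{c\notin P}\xi(\hl_c).
\]
On \(\{\ell_c<1\}\), only decompositions containing \(c\) occur. All
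nonconstant factors there involve \(c\) or curves disjoint from it, by
the collar lemma. Hence each \(\varphi_P\) is basic.

Let \(N_P=\sum_t\theta_t\,\partial/\partial\theta_t\) in the chart of
\(P\), and put \(N=\sum_P\varphi_PN_P\). This vector field is invariant
under \(\Mod(Z)\). If \(\mathcal J\) is the nilpotent ideal, \(N\) acts on
\(\mathcal J^j/\mathcal J^{j+1}\) as multiplication by \(j\). Its
eigenspaces therefore identify the structure sheaf with
\(\bigwedge E^*\), as in \cite{Ko}. On \(\{\ell_c<1\}\), the field \(N\)
annihilates \(\hl_c\) and commutes with the twist along \(c\). In
particular, \(\Xi_\epsilon\) has degree zero.

\smallskip\noindent\emph{Step 2: the odd integration.}
We follow Rothstein's argument \cite{R}, keeping track of the twists.
Write \(\widehat\omega=\omega+\omega_2+\omega_4+\cdots\) according to
the degree in \(N\). The contraction of \(\widehat\omega\) with the twist
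field of a short curve is \(\pm d\hl_c\), of degree zero. Hence, for
\(j\geq2\), the form \(\omega_j\) and its primitive
\(\iota_N\omega_j/j\) are basic. Put
\[
 \alpha=\sum_{j\geq4}\frac{\iota_N\omega_j}j,\qquad
 \Omega_s=\omega+\omega_2+s\,d\alpha,\qquad
 \iota_{Y_s}\Omega_s=\alpha.
\]
Since \(\alpha\) is basic, \(Y_s\hl_c=0\) on \(\{\ell_c<1\}\), and so
\(Y_s\Xi_\epsilon=0\). The \(s\)-derivative of the Liouville Berezinian
of \(\Omega_s\) is its Lie derivative along \(Y_s\). As \(\Xi_\epsilon\)
has compact support in moduli space, its integral does not depend on
\(s\). We may therefore take \(s=0\).

The one-form \(\iota_N\omega_2\) equals \(\langle\theta,\nabla\theta\rangle\)
for a basic metric connection \(\nabla\). If \(R_\nabla\) is its
curvature, the Liouville Berezinian of \(\Omega_0\) is, in an
orthonormal frame, the top-degree part of
\(\exp(\omega+\frac12\langle\theta,R_\nabla\theta\rangle)\,d^{2m}\theta\).
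Odd integration gives \(e(\nabla)e^\omega\) times the \(m\)th power of
an absolute constant, where \(e(\nabla)\) is the Euler form. Choose
\(c_1\) to cancel this constant. We obtain the ordinary integral
\begin{equation}\label{eq:euler}
 \int\Xi_\epsilon\,d\mu=2^{h-2+n}\int\Xi_\epsilon\,e(\nabla)e^\omega.
\end{equation}

\smallskip\noindent\emph{Step 3: the limit.}
The Euler forms of two basic metric connections differ by \(dT\) with
\(T\) basic. Every top-degree form \(d\ell_c\wedge T\wedge\omega^j\)
vanishes on \(\{\ell_c<1\}\), because its contraction with the twist
field is zero. By Stokes' theorem, \eqref{eq:euler} holds for every
basic metric connection.

Using the bodies of the \(\varphi_P\), choose such a connection that is
smooth on \(\widetilde{\mathcal M}\). The form \(\omega\) is smooth
there as well, so \eqref{eq:euler} converges uniformly in \(x\). On each
boundary face, both \(e(\nabla)\) and \(\omega\) are pulled back from the
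collapsed face. The limit is thus the cohomological integral of
\(2^{h-2+n}e(\overline E)e^{[\omega]}\) over the collapsed space. By
Wolpert and Mirzakhani \cite{W,M2},
\([\omega]=2\pi^2\kappa_1+\frac12\sum x_i^2\psi_i\). The class
\(e(\overline E)\) does not depend on \(x\). By Lemma~\ref{lem:periods},
it is \(c_m(\mathcal F)\) in the first case and zero in real cohomology
in the second. This proves both assertions.
\end{proof}

\section{Uniform bounds on filled subsurfaces}
\label{sec:bounds}

Let \(Y\) be a compact hyperbolic surface of type \((h,n)\) with geodesic
boundary, possibly empty. A finite set \(\Gamma\) of interior closed
geodesics \emph{fills} \(Y\) if its complement consists of discs and
boundary-parallel annuli. This is a topological condition. Each
complementary region has area at most the length of its boundary on
\(\Gamma\). Hence, if \(\ell(\Gamma)\) is the total length,
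\begin{equation}\label{eq:isoperimetric}
 \pi m\leq\ell(\Gamma),\qquad|x|\leq2\ell(\Gamma).
\end{equation}

Let \(\iota(p)\) be the minimum of one and the injectivity radius at
\(p\), measured after attaching funnels. We use three standard facts.
\begin{itemize}
\item[(a)] There are at most \(Cme^L\) closed geodesics of length at most
\(L\) in \(Y\). This follows from \cite[Lemma~6.6.4]{Bu} and the collar
lemma, after doubling if \(n>0\).
\item[(b)] At most \(C_R/\iota(p)\) deck transformations move a lift of
\(p\) by at most \(R\). Also \(\iota(q)\geq ce^{-d(p,q)}\iota(p)\).
\item[(c)] Along a closed geodesic of length \(\ell\), one has
\(\iota\geq c\min(\ell,e^{-\ell/2})\). Indeed, noncommuting deck
transformations with displacements \(d,d'\) at a point satisfy
\(\sinh(d/2)\sinh(d'/2)\geq1\) \cite[Theorem~8.3.1]{Be}.
\end{itemize}
Suppose that all members of a filling set have length at most \(L\).
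Each crosses itself or another member. By the collar lemma and (c),
their lengths, and the values of \(\iota\) along them, are bounded below
in terms of \(L\). In particular, their intersection numbers are
bounded, and only finitely many \(\Mod(Y)\)-orbits of such sets occur.

\begin{lemma}[Many disjoint short curves]\label{lem:many}
Suppose that \(Y\) is filled by geodesics of length at most \(L\), and
that \(n>0\) or \(m>L\). Then \(|x|\leq C_Lm\), and \(Y\) contains \(k\)
disjoint interior simple geodesics of length at most \(2L\), with
\(k+n\geq c_Lm\).
\end{lemma}

\begin{proof}
The first assertion follows from (a) and \eqref{eq:isoperimetric}. The
filling set has at least \(\pi m/L\) members, and by (b) each meets at
most \(C_L\) others. We can therefore select \(c_Lm\) pairwise disjoint
members. Keep the simple ones. Replace each nonsimple one by a boundary
geodesic of the subsurface it fills, which has length at most \(2L\).
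The resulting simple geodesics are disjoint or equal. Each is obtained
at most three times: once as a member and once from each side. At most
\(n\) of them lie on \(\partial Y\).
\end{proof}

\subsection{Weights of crossings}

Fix any pants decomposition of \(Y\), with no condition on its lengths.
Let \(\gamma\) be an interior closed geodesic of length \(\ell\) that is
not a cuff. For each crossing \(i\) of \(\gamma\) with a triangle
\(t_i\), move the lifted triangle to \((0,1,\infty)\), with the vertex
that is cut off at infinity. Let \(z_i\) be the highest point of the
crossing segment, and put
\[
 w_i=\frac1{\operatorname{Im}z_i}.
\]

Now put the axis of \(\gamma\) on the imaginary axis, with the base
point on the lamination and at height one. Then \(\rho_0(\gamma)\) is
\(a(\ell)\), up to the sign of the upper block. If \(s_i\in[0,\ell]\) is
the position of \(z_i\) along the axis, the vector of the crossing is
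\begin{equation}\label{eq:frame}
 v_i=a(s_i)u_i,\qquad|u_i|^2=w_i.
\end{equation}
Indeed, the vector of the vertex \(\infty\) of \((0,1,\infty)\) is
\(\pm(1,0)^T\), and its squared norm in a frame at \(z\) is
\(1/\operatorname{Im}z\).

\begin{lemma}[Distribution of the weights]\label{lem:weights}
One has \(w_i\leq2\) and \(\sum_iw_i\leq\ell\). If \(\iota\geq\beta_t\) on
\(\gamma\cap t\), then for each \(j\geq0\),
\[
 \#\{i:t_i=t,\ 2^{-j}<w_i\leq2^{1-j}\}
 \leq C(1+\ell)\min(2^j,\beta_t^{-1}).
\]
\end{lemma}

\begin{proof}
A geodesic segment joining the lines \(\operatorname{Re}z=0\) and
\(\operatorname{Re}z=1\) reaches height at least \(1/2\). Its length is
at least the reciprocal of its maximal height. This proves the first
two assertions.

For the crossings being counted, \(z_i\) lies in the box
\(0\leq\operatorname{Re}z\leq1\), \(2^{j-1}\leq\operatorname{Im}z<2^j\)
of one of the three vertices. These boxes have bounded diameter. The
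inscribed disc of \(t\) is embedded, so \(\iota\geq c\) at its centre and
\(\iota(z_i)\geq c2^{-j}\) by (b). Distinct crossings at the same vertex
of \(t\) lie in distinct deck translates of its box. By (b), a unit
segment of the axis contains at most \(C\min(2^j,\beta_t^{-1})\) of
these points \(z_i\).
\end{proof}

\subsection{An operator norm for odd variables}

We use the Fock-space form of the Gram bound from fermionic field
theory. Choose radii \(r_t>0\), and let \(\theta_t\) act on the Hilbert
space \(\bigwedge\mathbb C^{2m}\) as exterior multiplication by
\(r_te_t\). At each point of the body, this gives a submultiplicative
norm on polynomials in the \(\theta_t\), and on matrices of them. If
\([F]\) denotes the coefficient of \(\theta_1\cdots\theta_{2m}\), then
\begin{equation}\label{eq:fock}
 \Bigl\|\sum_ty_t\theta_t\Bigr\|^2=\sum_tr_t^2|y_t|^2,\qquad
 |[F]|\leq\|F\|\prod_tr_t^{-1}.
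\end{equation}

Suppose that \(\ell\geq\ell_0>0\). The function
\(2\operatorname{arccosh}(T/2)-\ell\) is holomorphic and bounded on a
disc of radius \(ce^{\ell/2}\) about \(T=2\cosh(\ell/2)\), with constants
depending only on \(\ell_0\). By \eqref{eq:length}, for sufficiently
small \(\delta\),
\begin{equation}\label{eq:perturb}
 \|\rho(\gamma)-\rho_0(\gamma)\|\leq\delta e^{\ell/2}
 \quad\Longrightarrow\quad\|\hl_\gamma-\ell\|\leq C\delta.
\end{equation}
Since \((\hl_\gamma-\ell)^{m+1}=0\), Taylor's formula and
\eqref{eq:class} give
\begin{equation}\label{eq:taylor}
 \|\hl_\gamma-\ell\|\leq\frac1{2A\log^2(m+2)}
 \quad\Longrightarrow\quad\|f(\gamma)\|\leq2A.
\end{equation}

A short geodesic may cross about \(m\) triangles with weights about
\(1/m\). Summing the norms of the crossings would then lose a factor
\(m^{m}\), which is too large for Theorem~\ref{thm:poisson}. The next
estimate uses the first identity in \eqref{eq:fock} instead.

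\begin{proposition}[Odd integration for bounded lengths]
\label{prop:fock}
Let \(f^{\NS},f^{\Ra}\) satisfy \eqref{eq:class} and vanish on
\([L,\infty)\). If \(\Gamma\) fills \(Y\), then in every chart of
Lemma~\ref{lem:FN}, at every point of the body,
\[
 \Bigl|\Bigl[\prod_{\gamma\in\Gamma}f(\gamma)\Bigr]\Bigr|
 \leq(2A)^{|\Gamma|}\bigl(C\log(m+2)\bigr)^{4m},\qquad C=C(A,L).
\]
The left side is zero unless all members have length at most \(L\).
\end{proposition}

\begin{proof}
The last assertion is clear, so assume that all lengths are at most
\(L\). Take all radii equal to \(r=c/\log^2(m+2)\), with \(c\) small. By
\eqref{eq:fock}, it suffices to prove \(\|f(\gamma)\|\leq2A\) for each
\(\gamma\in\Gamma\). This is immediate for a cuff. Otherwise, put
\(X_i=Q(\theta_{t_i}v_i)\). By \eqref{eq:perturb} and \eqref{eq:taylor},
it is enough to show that
\begin{equation}\label{eq:goal}
 \Bigl\|\prod_i(1+X_i)-1\Bigr\|\leq C_Lr.
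\end{equation}

By Lemma~\ref{lem:weights}, each triangle is crossed at most \(C_L\)
times at each dyadic scale. For any set \(I\) of crossings, summing a
geometric series gives
\[
 \Bigl(\sum_{i\in I,\ t_i=t}\sqrt{w_i}\Bigr)^2
 \leq C_L\max_{i\in I,\ t_i=t}w_i.
\]
Define \(\nu(I)=\sum_{i\in I}(w_i+\sqrt{w_i}/m)\). The total mass of
\(\nu\) is at most a constant \(s_0=s_0(L)\geq1\). By \eqref{eq:frame} and
\eqref{eq:fock}, there is \(b=C_Lr\) such that
\begin{equation}\label{eq:two-bounds}
 \Bigl\|\sum_{i\in I}X_i\Bigr\|\leq b\sqrt{\nu(I)},\qquad
 \sum_{i\in I}\|X_i\|\leq bm\,\nu(I).
\end{equation}

We now use dyadic splitting, as in the Rademacher--Menshov inequality.
Let \(d(s)\) be the supremum of
\[
 \Bigl\|\prod_{i\in I}(1+X_i)-1-\sum_{i\in I}X_i\Bigr\|
\]
over intervals \(I\) of crossings with \(\nu(I)\leq s\). Let \(J\) be the
least integer with \(2^Jm^{-2}\geq s_0\). Since \(J\leq C_L\log(m+2)\),
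we can choose \(c\) so that \((1+20J)b\sqrt{2s_0}\leq1\). We claim that
\begin{equation}\label{eq:dyadic}
 d(s)\leq(1+20j)b^2s\leq b\sqrt s
 \qquad(s=2^jm^{-2},\quad0\leq j\leq J).
\end{equation}
The second inequality follows from the choice of \(c\). For \(j=0\),
\eqref{eq:two-bounds} gives \(\sum_I\|X_i\|\leq b\sqrt s\leq1\), and
hence \(d(s)\leq b^2s\).

For \(j\geq1\), split \(I\) at its median into an interval of mass at
most \(s/2\), at most one crossing, and a second interval of mass at
most \(s/2\). By induction and \eqref{eq:two-bounds}, each of the three
partial products differs from one by at most \(2b\sqrt s\). Multiplying
them gives
\[
 d(s)\leq2d(s/2)+3(2b\sqrt s)^2+(2b\sqrt s)^3\leq2d(s/2)+20b^2s.
\]
This proves \eqref{eq:dyadic}. At \(j=J\), the left side of
\eqref{eq:goal} is at most \(2b\sqrt{2s_0}\), as required.
\end{proof}

\subsection{The integral over a filled subsurface}

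Put \(W_Y=\sum_\Gamma\prod_{\gamma\in\Gamma}f(\gamma)\). The sum runs
over all filling sets of \(Y\), except in Section~\ref{sec:long}, where
it runs over those with one member. Each summand has compact support
in \(\hT(Y;x)\), because the length of a filling set is proper. Define
\[
 I_Y(x)=\max\sum_{[\Gamma]}\frac1{|\Stab\Gamma|}\sum_\sigma
 \Bigl|\int_{\hT_\sigma(Y;x)}\prod_{\gamma\in\Gamma}f(\gamma)\,d\mu\Bigr|.
\]
Here \([\Gamma]\) runs over \(\Mod(Y)\)-orbits, \(\sigma\) runs over the
lifts with given boundary types, and the maximum is over these types.

Apply Lemma~\ref{lem:FN} and Proposition~\ref{prop:fock} to each term.
The remaining integrals are Weil-Petersson volumes, and their sum folds
back to an integral over \(\mathcal M_{h,n}(x)\). By (a), a surface has
at most \(2^{C_Lm}\) relevant sets \(\Gamma\), each with at most \(C_Lm\)
members. Consequently, with \(C=C(A,L)\),
\begin{equation}\label{eq:IY}
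 I_Y(x)\leq\bigl(C\log(m+2)\bigr)^{4m}\,
 \operatorname{Vol}_{\WP}\bigl(\mathcal M_{h,n}^{L}(x)\bigr),
\end{equation}
where \(\mathcal M_{h,n}^L(x)\) is the set of surfaces filled by
geodesics of length at most \(L\). In particular, \(I_Y\) is bounded and
has bounded support.

\section{The integration formula and sums over stable graphs}
\label{sec:integration}

Let \(\mathcal C\) be a multicurve on \(S\) with \(k\) components, and let
\(G\) be its dual stable graph. The vertices \(v\) of \(G\) are the pieces
of \(S\setminus\mathcal C\), of types \((h_v,n_v)\). Choose a set \(\Phi\)
of pieces, which we call filled. For \(c\in\mathcal C\), let \(f_c\) be a
pair of smooth functions on \([0,\infty)\), compactly supported unless
\(c\) bounds a filled piece. Assume that this assignment is invariant
under \(\Aut(G,\Phi)\). Put
\[
 F_{G,\Phi}=\sum_{\text{orbit of }(\mathcal C,\Phi)}\
 \prod_{c\in\mathcal C}f_c(c)\prod_{Y\in\Phi}W_Y.
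\]
We write \(|f_c|=\max(|f_c^{\NS}|,|f_c^{\Ra}|)\), and \(x_v\) for the
vector of boundary lengths of \(v\).

\begin{proposition}[Integration formula]\label{prop:integration}
The integral \(\int F_{G,\Phi}\,d\mu\) exists and does not depend on
\(\xi\). If \(\Phi\) is empty, then
\begin{equation}\label{eq:exact}
 \int F_{G,\emptyset}\,d\mu=\frac1{|\Aut G|}\int_{(0,\infty)^k}
 \prod_vV^\Theta_{h_v,n_v}(x_v)\prod_cf_c^{\NS}(x_c)\,x_c\,dx_c.
\end{equation}
In general,
\begin{equation}\label{eq:inexact}
 \Bigl|\int F_{G,\Phi}\,d\mu\Bigr|\leq\frac{2^k}{|\Aut(G,\Phi)|}
 \int_{(0,\infty)^k}\prod_{Y\in\Phi}I_Y(x_Y)
 \prod_{v\notin\Phi}V^\Theta_{h_v,n_v}(x_v)
 \prod_c|f_c|(x_c)\,x_c\,dx_c.
\end{equation}
\end{proposition}

\begin{proof}
On the support of a summand, the curves of \(\mathcal C\) and the
filling geodesics have bounded length. For small \(\epsilon\), the collar
lemma shows that no curve shorter than \(2\epsilon\) crosses them. Hence
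\(\Xi_\epsilon\) is the product of the \(\xi(x_c/\epsilon)\) and the
cutoffs of the unfilled pieces.

Unfold the sum as in \cite[Theorem~7.1]{M1}, and use a pants
decomposition containing \(\mathcal C\). To separate the variables, pass
to subgroups of finite index that fix every lift and orientation, and
divide by the index. By Lemma~\ref{lem:FN}, the Liouville Berezinian
is, up to sign, the product of \(\prod_cdx_c\,d\tau_c\) and those of the
pieces. The integrand does not depend on the \(\tau_c\), and their
integration modulo Dehn twists gives \(\prod_cx_c\).

If \(G\) has \(q\) vertices, each compatible collection of lifts on the
pieces comes from \(2^{k+1-q}\) lifts on \(S\). The identity
\[
 2^{g-2}\,2^{k+1-q}=\prod_v2^{h_v-2+n_v}
\]
shows that the factors in \eqref{eq:normalization} match. We are left
with a sum over at most \(2^k\) assignments of types to \(\mathcal C\).

The integrals over filled pieces are bounded by \(I_Y\). Those over
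unfilled pieces converge uniformly by Proposition~\ref{prop:volumes}.
We may therefore let \(\epsilon\to0\) under the \(x\)-integral. An
assignment contributes zero if an unfilled piece has a Ramond boundary.
Otherwise, the orientation of \(E\) is the product of the complex
orientations of the unfilled pieces and an orientation of the rest,
which does not depend on their lifts. Summing over those lifts gives
the factors \(V^\Theta_{h_v,n_v}(x_v)\). These are nonnegative
\cite{HLX}, and both formulae follow.
\end{proof}

Put \(\varpi(m)=m!\,m^{-3/2}\). Theorem~\ref{thm:HLX} gives
\(V^\Theta_g\asymp\pi^\chi\varpi(\chi)\).

\begin{lemma}[Volume bounds for all types]\label{lem:volume-bounds}
There is an absolute constant \(C\) such that
\[
 V^\Theta_{h,n}(x)\leq C^{n+1}\pi^m\varpi(m)e^{|x|/4},\qquad
 V^{\WP}_{h,n}(x)\leq C^m\varpi(m)e^{|x|/2}.
\]
\end{lemma}

\begin{proof}
The super volumes vanish for \(h=0\). For \(h,n\geq1\), the dilaton
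identity and the monotonicity lemma of \cite[Sections~3 and~5]{HLX}
state that
\[
 (2h-2+n)V^\Theta_{h,n}=\sum_{j\geq0}\frac{(-1)^j(\pi/2)^{2j}}{(2j+1)!}J_j,
 \qquad V^\Theta_{h,n+1}=J_0\geq J_1\geq\cdots\geq0.
\]
The sum is at least \((1-\pi^2/24)J_0\geq J_0/2\). Starting from the case
\(n=1\) of Theorem~\ref{thm:HLX}, we obtain
\(V^\Theta_{h,n}\leq C2^n\pi^{2h}(m-1)!/\sqrt h\). Now use
\(m\leq h(n+2)\) and the upper bound in Theorem~\ref{thm:HLX}. The case
\(n=0\) is contained in that theorem.

The second inequality follows in the same way from
\cite[Theorem~1.2]{MZ} and the bounds
\(V^{\WP}_{h,n}(x)\leq e^{|x|/2}V^{\WP}_{h,n}\) and
\(V^{\WP}_{h,n+1}\leq C(2h-2+n)V^{\WP}_{h,n}\) of \cite[Lemma~3.2]{M3}.
\end{proof}

\begin{lemma}[Sum over stable graphs]\label{lem:graphs}
For \(k\geq1\), the sum over stable graphs of genus \(g\) with \(k\) edges
and no legs satisfies
\[
 \sum_G\frac1{|\Aut G|}\prod_v\varpi(m_v)\leq C^kk^{-k/3}\varpi(\chi).
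\]
For the graphs with at least two vertices, the right side may be
divided by \(\chi\).
\end{lemma}

\begin{proof}
Label the \(q\) vertices and the \(k\) edges, and orient the edges. The
sum is at most
\[
 \frac{(2k)!}{2^kk!}\sum_q\frac1{q!}\sum_{n_1+\cdots+n_q=2k}
 \frac1{\prod_in_i!}
 \sum_{\substack{m_1+\cdots+m_q=\chi\\m_i\geq\mu_i}}\prod_i\varpi(m_i),
 \qquad\mu_i=\max(n_i-2,1).
\]
There are at most \(4^k\) choices of \(q\) and of the positive integers
\(n_i\). Fix one. By log-convexity of the factorial, there is an index
\(j\) such that, for all admissible \(m_i\),
\[
 \prod_im_i!\leq(\chi-s)!\prod_{i\neq j}\mu_i!,\qquad
 s=\sum_{i\neq j}\mu_i\leq2k.
\]
Since some \(m_i\) is at least \(\chi/q\), the sum of
\(\prod_im_i^{-3/2}\) is at most \(C^q\chi^{-3/2}\). We also have
\[
 \mu_i\leq n_i,\qquad(\chi-s)!\leq\chi!\,(e/\chi)^s,\qquad
 \frac1{q!\,n_j!}\leq e^{2k}k^{-q-n_j}.
\]
The contribution of our choice is therefore at most
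\[
 C^kk^{k-q-n_j}\chi^{-s}\varpi(\chi)
 \leq C'^kk^{k-q-n_j-s}\varpi(\chi),
\]
where we used \(k\leq3\chi/2\). Finally, \(s\geq q-1\) and
\(n_j+s+2(q-1)\geq2k\), so that
\[
 q+n_j+s\geq\tfrac23\bigl(n_j+s+2(q-1)\bigr)\geq\tfrac43k.
\]
If \(q\geq2\), then \(s\geq1\), and one factor \(\chi^{-1}\) can be kept at
the cost of a factor \(k\).
\end{proof}

\section{Proof of the Poisson law}
\label{sec:poisson}

\begin{proof}[Proof of Theorem~\ref{thm:poisson}]
Choose \(A,L\) as in Proposition~\ref{prop:fock}, and assume \(\chi>L\).
Constants in this proof depend only on \(A\) and \(L\).

Expand the product as a sum over finite sets of geodesics. A connected
component of the union of such a set is either one simple geodesic, or
it fills a subsurface with geodesic boundary. The interiors of these
subsurfaces are disjoint from one another and from the simple
components. Let \(\Phi\) be the set of these subsurfaces, and let
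\(\mathcal C\) consist of their boundary curves and the simple
components. Grouping the terms according to \((\mathcal C,\Phi)\) gives
the finite sum
\[
 \prod_\gamma(1+f(\gamma))=\sum_{(G,\Phi)}F_{G,\Phi},
\]
where \(f_c=1+f\) if \(c\) bounds a filled piece, and \(f_c=f\) otherwise.

\smallskip\noindent\emph{The main term.}
Suppose that \(\Phi\) is empty and \(G\) has one vertex and \(k\) loops.
By \eqref{eq:exact},
\[
 \langle F_{G,\emptyset}\rangle_g=\frac1{2^kk!}\int_{(0,L)^k}
 \frac{V^\Theta_{g-k,2k}(x_1,x_1,\ldots,x_k,x_k)}{V^\Theta_g}
 \prod_{i=1}^kf^{\NS}(x_i)\,x_i\,dx_i.
\]
Theorem~\ref{thm:HLX} gives \(V^\Theta_{g-k,2k}/V^\Theta_g\to4^{-k}\), and
\begin{equation}\label{eq:intensity}
 \frac12\cdot\frac14\Bigl(\frac{\sinh(x/4)}{x/4}\Bigr)^2x
 =\frac{\cosh(x/2)-1}x.
\end{equation}
The term therefore tends to \((\int f^{\NS}d\lambda)^k/k!\). By
Lemmas~\ref{lem:volume-bounds} and \ref{lem:graphs}, its modulus is at
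most \(C^kk^{-k/3}\) for \(k\geq1\), uniformly in \(g\). Dominated
convergence shows that the sum over \(k\) tends to
\(\exp(\int f^{\NS}d\lambda)\).

\smallskip\noindent\emph{The remaining terms.}
For a filled piece \(Y\) of type \((h,n)\), combine \eqref{eq:IY},
Lemma~\ref{lem:many}, Mirzakhani's ordinary integration formula, and
Lemma~\ref{lem:volume-bounds}. This gives
\[
 I_Y(x)\leq\mathbf 1_{\{|x|\leq Cm\}}\bigl(C\log(m+2)\bigr)^{4m}
 \sum_{G_Y}\frac1{|\Aut G_Y|}\prod_{v\in G_Y}\varpi(m_v).
\]
The sum runs over the stable graphs of type \((h,n)\) whose number of
edges is at least \(cm-n\).

Insert this estimate in \eqref{eq:inexact}, and replace each filled
vertex of \(G\) by its graph \(G_Y\). The result is a stable graph \(G'\)
of genus \(g\), with \(k'\) edges, and
\begin{equation}\label{eq:linear}
 \sum_{Y\in\Phi}m_Y\leq Ck'.
\end{equation}
On the domain of integration, \(\sum_cx_c\leq Ck'\). Hence the
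\(x\)-integral, including the exponential factors of
Lemma~\ref{lem:volume-bounds}, costs at most \(C^{k'}\). The data
\((G,\Phi,(G_Y))\) are equivalent to \(G'\) with a marked set of edges and
a marked set of vertices, and the automorphism factors agree under this
equivalence. There are at most \(2^{2k'+1}\) markings. The total
contribution of \(G'\) to the average is thus at most
\[
 \bigl(C\log(k'+2)\bigr)^{Ck'}\,
 \frac1{|\Aut G'|}\,\frac{\prod_v\varpi(m_v)}{\varpi(\chi)}.
\]

If \(G'\) has at least two vertices, Lemma~\ref{lem:graphs} supplies a
factor \(\chi^{-1}\). If it has one vertex, that vertex is filled,
because the main term has been removed. Then \eqref{eq:linear} gives
\(1\leq Ck'/\chi\). Consequently the sum of all remaining terms has
modulus at most
\[
 \frac1\chi\sum_{k'\geq1}\bigl(C\log(k'+2)\bigr)^{Ck'}(k')^{-k'/3}
 =O(g^{-1}).
\]
This proves the theorem.
\end{proof}

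\begin{proof}[Proof of Corollary~\ref{cor:main}]
For (1), take \(f=\sum_jz_jf_j\). The averages are polynomials in \(z\),
and the preceding proof bounds them locally uniformly in \(z\),
independently of \(g\). By Cauchy's formula, the coefficient of
\(z_1\cdots z_k\) converges to that of the limit. For (2), take
\(f^{\NS}=f^{\Ra}=u-1\) and use Theorem~\ref{thm:HLX}.
\end{proof}

\section{Geodesics of logarithmic length}
\label{sec:long}

In this section, one of \(f^{\NS},f^{\Ra}\) is \(\phi(\,\cdot-L)\) and the
other is zero. The functions \(W_Y\) and \(I_Y\) are formed from single
filling geodesics. Constants may depend on \(\phi\) and \(\eta\), but not
on \(L\). By \eqref{eq:isoperimetric}, \(I_Y(x)\) vanishes unless
\[
 m\leq L,\qquad|x|\leq2L+2.
\]
Define
\begin{equation}\label{eq:J}
 J(y)=\frac1{\max\{\min(y,1),e^{-L/2}\}},\qquad\text{so that}\qquad
 \int_0^{3L}J(y)^2y\,dy\leq CL^2.
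\end{equation}

\begin{lemma}[Odd integration for one long geodesic]\label{lem:long}
For every \(m\leq L\),
\begin{equation}\label{eq:long-one}
 I_Y(x)\leq(CL)^{7m}e^{Lm/2}e^{L+|x|/2}.
\end{equation}
There are also constants \(K_m\), depending on \(m\), such that
\begin{equation}\label{eq:long-two}
 I_Y(x)\leq L^{K_m}e^{L-|x|/4}\prod_{i=1}^nJ(x_i).
\end{equation}
\end{lemma}

\begin{proof}
Let \(\gamma\) have length \(\ell\in[1,L+1]\), and suppose that
\(\iota\geq\beta_t\) on \(\gamma\cap t\). Lemma~\ref{lem:weights} gives
\[
 \sum_{t_i=t}\sqrt{w_i}\leq CL\sum_{j\geq0}2^{-j/2}\min(2^j,\beta_t^{-1})
 \leq CL\beta_t^{-1/2}.
\]
Choose \(r_t=c\beta_t^{1/2}L^{-3}\). Since \(m\leq L\), we have
\(\sum_i\|Q(\theta_{t_i}u_i)\|\leq Cc/L\). By \eqref{eq:frame}, the
matrix \(\rho(\gamma)\) is, up to the sign of the lift, an alternating
product of the matrices \(1+Q(\theta_{t_i}u_i)\) and of matrices \(a(s)\)
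whose nonnegative parameters add up to \(\ell\). As
\(\|a(s)\|=e^{s/2}\), expanding the product yields
\[
 \|\rho(\gamma)-\rho_0(\gamma)\|\leq e^{\ell/2}\bigl(e^{Cc/L}-1\bigr).
\]
For small \(c\), equations \eqref{eq:fock}--\eqref{eq:taylor} give
\begin{equation}\label{eq:long-top}
 \|\hl_\gamma-\ell\|\leq1,\qquad\|f(\gamma)\|\leq2A,\qquad
 |[f(\gamma)]|\leq(CL)^{6m}\prod_t\beta_t^{-1/2}.
\end{equation}
By (c), we may always take \(\beta_t=ce^{-L/2}\). Counting geodesics by
(a) and applying Lemma~\ref{lem:volume-bounds} proves
\eqref{eq:long-one}.

For \eqref{eq:long-two}, insert the partition of unity
\[
 1=\sum_D\varphi_D,\qquad
 \varphi_D=\prod_{c\in D}(1-\xi(\hl_c))\prod_{c\notin D}\xi(\hl_c),
\]
indexed by interior multicurves. Compute the term of \(D\) in the chart
of a pants decomposition containing \(D\). On its support, every interior
geodesic shorter than one belongs to \(D\). If \(b_t\) is the least
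boundary length of the pair of pants containing \(t\), the collar lemma
gives \(\iota\geq c\min(b_t,1)\) on \(t\). We may therefore take
\(\beta_t=c/J(b_t)\), and
\[
 \prod_t\beta_t^{-1/2}\leq C^m\prod_{c\in D}J(\ell_c)^2\prod_{i=1}^nJ(x_i).
\]

The nonconstant factors of \(\varphi_D\) involve at most \(3m\) curves,
with lengths in \([1,3/2]\). The first bound in \eqref{eq:long-top}
applies to these curves with the same radii. Hence
\(\|\varphi_D\|\leq C_m\), and the last bound in \eqref{eq:long-top}
holds for \(f(\gamma)\varphi_D\), with an additional factor \(C_m\).

By \cite[Theorem~4]{WX1}, the number of filling geodesics of length at
most \(T\) is at most \(C_{m,\delta}e^{T-(1-\delta)|x|/2}\), for every
\(\delta>0\). Take \(T=L+1\) and \(\delta=1/4\). It remains to integrate
\[
 \sum_D\prod_{c\in D}J(\ell_c)^2\,\mathbf 1_{\{\ell_c\leq3/2\}}
\]
over \(\mathcal M_{h,n}(x)\). Weil-Petersson volumes are polynomials in
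the boundary lengths. Mirzakhani's formula and \eqref{eq:J} therefore
bound this integral by a power of \(L\) depending only on \(m\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pgt}]
By \eqref{eq:exact}, \eqref{eq:intensity} and Theorem~\ref{thm:HLX}, the
simple nonseparating geodesics contribute
\[
 \int_0^\infty f^{\NS}\,d\lambda+O(Le^{L/2}/g).
\]
The simple separating geodesics contribute \(O(Le^{L/2}/g)\), by
Lemmas~\ref{lem:volume-bounds} and \ref{lem:graphs} with \(k=1\).

Group the nonsimple geodesics according to the subsurface \(Y\) they
fill. Apply \eqref{eq:inexact} with \(\mathcal C=\partial Y\),
\(\Phi=\{Y\}\) and \(f_c=1\). For a given \(m\), we have \(n\leq m+2\).
There are at most \((CL)^{3m}\) ways to choose the type of \(Y\) and the
pattern in which its boundary curves are glued to one another or to the
other pieces. For each pattern, Lemma~\ref{lem:volume-bounds} bounds
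the sum over the genera of the other pieces by
\[
 \sum\prod_{v\neq Y}V^\Theta_{h_v,n_v}(x_v)
 \leq C^me^{|x|/4}\pi^{\chi-m}\varpi(\chi-m)
 \leq(C/g)^me^{|x|/4}V^\Theta_g,
\]
where \(x\) is the boundary vector of \(Y\). The contribution of a given
\(m\) to the average is consequently at most
\begin{equation}\label{eq:by-m}
 \Bigl(\frac{CL^3}g\Bigr)^m
 \max\int I_Y(x)e^{|x|/4}\prod_cx_c\,dx_c,
\end{equation}
the maximum being over types and patterns.

By \eqref{eq:long-one} and \(L\leq(2-\eta)\log g\), for sufficiently large
\(g\) the expression \eqref{eq:by-m} is at most
\[
 e^{5L/2}\bigl(CL^{16}e^{L/2}/g\bigr)^m\leq g^{5-\eta m/3}.
\]
The terms with \(m>18/\eta\) therefore sum to \(O(g^{-1})\). For the
finitely many other values of \(m\), use \eqref{eq:long-two}. Its factor
\(e^{-|x|/4}\) cancels the exponential in \eqref{eq:by-m}. Each curve of
\(\mathcal C\) carries at most two factors \(J\), so \eqref{eq:J} bounds
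the contribution by \(O(L^Ke^L/g)\). This proves both assertions.
\end{proof}

\end{document}
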